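\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\MPl}{\bar{M}_{\mathrm{Pl}}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\rO}{\mathrm{O}}

\begin{document}

\title{\bf Virtual gravitons and brane field scattering for an
arbitrary dense Kaluza-Klein spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The $s$-channel exchange of Kaluza-Klein (KK) gravitons between
brane fields is studied for any dense KK spectrum and any number $d$
of extra dimensions. The mixing of the gravitons through SM loops is
summed to all orders. The amplitude splits into a prompt part, given
by the continuous mass distribution, and a delayed part. The
probability and the mean delay of the latter are derived for an
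arbitrary ratio of width to mass splitting. Upper and lower bounds
follow for the cross section seen within a finite time. The closed
formula known for one warped dimension is corrected and extended to
cubic tori with $4\leqslant d\leqslant 8$. The continuum
approximation is shown to be accurate on a generic torus with
$d\geqslant 3$. It fails on the cubic torus with $d\geqslant 4$,
where TeV gravitons, usually counted as missing energy, decay inside
the detector.
\end{abstract}

\section{Scenarios with a dense graviton spectrum}
\label{sec:models}

If there are extra dimensions (ED's) and the gravity scale is low, a
collider can excite many Kaluza-Klein (KK) gravitons at once. They
interact with the Standard Model (SM) fields on a brane through
\begin{equation}\label{Lagrangian}
\mathcal{L} = -\,T^{\mu\nu}\sum_n g_n\,G^{(n)}_{\mu\nu}\;.
\end{equation}
Two examples will be used below. The first is the Randall-Sundrum
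(RS) model~\cite{RS} with a curvature $\kappa$ much smaller than the
5-dimensional Planck scale $\bar M_5$~\cite{GPS,Kisselev}. Here
\begin{equation}\label{RS}
m_n = x_n\kappa\;,\qquad J_1(x_n)=0\;,\qquad
g_n^2 = \kappa/\bar M_5^3\;.
\end{equation}
The second is a flat $d$-dimensional torus of volume
$(2\pi R)^d$~\cite{ADD,GRW,HLZ}. Its modes are labelled by the
vectors $q$ of a lattice with cell volume $R^{-d}$, and
\begin{equation}\label{flat}
m_q=|q|\;,\qquad g_q = 1/\MPl\;,\qquad \MPl^2 = R^d M_D^{d+2}\;.
\end{equation}
We keep the modes with $0<|q|<\Lambda$, where $\Lambda$ is an
ultraviolet cutoff.

The graviton exchange amplitude is a known tensor factor times a
function $\cS(s)$ common to all processes. For the RS model,
Kisselev~\cite{Kisselev} summed Breit-Wigner propagators with the
widths $\Gamma_n=\eta g_n^2m_n^3$, $\eta\simeq 0.09$, and obtained
\begin{equation}\label{BW}
\cS_{\mathrm{BW}} = -\frac{\tan(A+i\varepsilon)}{2\bar M_5^3\sqrt s}\;,
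\qquad A=\frac{\sqrt s}{\kappa}+\frac{\pi}{4}\;,\qquad
\varepsilon=\frac{\eta}{2}\Big(\frac{\sqrt s}{\bar M_5}\Big)^3 .
\end{equation}
He concluded that the sum over the modes may be replaced by an
integral only if $\Gamma_n$ exceeds the mass splitting. This requires
$\sqrt s\gtrsim 3\bar M_5$ in the RS model, and unattainable energies
for $d\geqslant 2$ flat ED's.

Franceschini \emph{et al.}~\cite{FGGLS} later showed that the energy
average of $|\cS|^2$ contains a large term due to real gravitons.
They retained it for $d=1$. They dropped it for $d>1$, because a
single mode decays far outside the detector. These calculations
neglect the mixing of resonances with common decay channels, which is
discussed in Ref.~\cite{CDD} and, for brane loops, in
Ref.~\cite{Fichet}. The work closest to ours is that of Clarke
\emph{et al.}~\cite{CFPS}. They included the mixing for KK scalars on
the cubic torus, noted that degenerate modes have a collective width,
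and computed the averaged rate of dark matter annihilation.

Our aim is to find the cross section that a detector of finite size
records, for any dense spectrum and without assuming that the
resonances are isolated. This will replace both the width criterion
of Ref.~\cite{Kisselev} and the single-mode estimate of
Ref.~\cite{FGGLS}. We use the usual model assumptions. The brane is
rigid and does not deform the given background, the SM masses are
neglected, and only spin-2 exchange is considered. Chains of SM loops
in the graviton propagator are summed. Other loops are omitted, and so
are decays within the tower.%
\footnote{Momentum conservation closes these decays on a flat torus.
For other geometries see Ref.~\cite{cascade}.}

\section{Virtual $\mathbf{s}$-channel gravitons}
\label{sec:gravitons}

\subsection{Mixing of the gravitons}
\label{subsec:mixing}

All the gravitons in \eqref{Lagrangian} couple to the same operator.
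Their inverse propagator is therefore the matrix
$(s-m_n^2)\delta_{nk}-g_ng_k\Pi(s)$, where
$\Pi=(\eta/\pi)s^2\ln(-s/\mu^2)$ up to a real polynomial. We will
only use that $\Pi$ is analytic near the physical region and that
there
\begin{equation}\label{gamma}
\im\Pi=-\gamma\;,\qquad \gamma=\eta s^2 .
\end{equation}
The Dyson series is geometric, and gives (cf.~\cite{Fichet,CFPS})
\begin{equation}\label{Dyson}
\cS=\frac{\cS_0}{1-\Pi\cS_0}\;,\qquad
\cS_0(s)=\sum_n\frac{g_n^2}{s-m_n^2}\;.
\end{equation}
Let us put
\begin{equation}\label{TU}
\cT=2\gamma\cS\;,\qquad U=1-i\cT\;.
\end{equation}
Since $\im(1/\cS)=\gamma$ for real $s$, we have $|U|=1$. The function
$U$ is the $S$-matrix element in the $J=2$ channel created by
$T^{\mu\nu}$. A transition between two given SM pairs in this wave
has the probability $|\cT|^2$ times their branching ratios.

We consider energies $E=\sqrt s$ in an interval $I=[E_1,E_2]$, with
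$0<E_1<E_2<\Lambda$. By the \emph{dense limit} we mean a sequence of
discrete spectra such that
\begin{equation}\label{dense}
\cS_0(s)\to\cS_c(s)\qquad\mbox{for } \im s>0\;,
\end{equation}
where $\cS_c$ continues analytically across $I$ and has
$\im\cS_c<0$ on $I$. Nothing else is assumed about the spectrum. In
our examples the limit is $\kappa\to0$ at fixed $\bar M_5$, or
$R\to\infty$ at fixed $M_D$ and $\Lambda$. Then, respectively,
\begin{equation}\label{Sc}
\cS_c=-\frac{i}{2\bar M_5^3\sqrt s}\;,\qquad
\cS_c=\frac{1}{M_D^{d+2}}\int\limits_{|q|<\Lambda}\!
\frac{d^dq}{s-q^2}\;.
\end{equation}

Denote by $\bar\cS$, $\bar\cT$, $\bar U$ the functions \eqref{Dyson},
\eqref{TU} with $\cS_0$ replaced by $\cS_c$. The continuum amplitude
is not unitary on the brane. Its unitarity deficit is
\begin{equation}\label{w}
w=1-|\bar U|^2=\frac{4\varepsilon}{|1-\Pi\cS_c|^2}\;,\qquad
\varepsilon=\gamma\,|\im\cS_c|\;,
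\end{equation}
which is the probability to emit a graviton into the bulk. In the RS
model this $\varepsilon$ is the one in \eqref{BW}. For a torus,
\begin{equation}\label{eps}
\varepsilon=\frac{\eta\,\pi^{d/2+1}}{\Gamma(d/2)}
\Big(\frac{E}{M_D}\Big)^{d+2}.
\end{equation}

\subsection{Prompt and delayed scattering}
\label{subsec:delay}

Take an incoming wave packet $\varphi(E)$ on $I$. Let it be real,
analytic near $I$, normalized to unity, and let it have double zeros
at both ends, as $\sin^2[\pi(E-E_1)/(E_2-E_1)]$ does. For a function
$F(E)$ we write
\begin{equation}\label{hat}
\langle F\rangle=\int_I\varphi^2F\,dE\;,\qquad
\widehat F(t)=\frac{1}{\sqrt{2\pi}}\int_I\varphi\,F\,e^{-iEt}\,dE\;.
\end{equation}
The scattered wave at the time $t$ in the center-of-mass frame is
$\psi=\widehat\cT$. We split it as
\begin{equation}\label{split}
\psi(t)=\bar\psi(t)+\chi(t)\;,
\end{equation}
where $\bar\psi$ is the transform of $\bar\cT$. The pulse $\bar\psi$
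lasts for a time of order $1/(E_2-E_1)$.

The following three properties of the dense limit are proved in
Appendix~A.%
\footnote{The separation into prompt and delayed waves goes back to
the theory of the compound nucleus~\cite{FW}, as does the relation of
the mean delay to the level density~\cite{delay}. That mean return
and decay times count \emph{distinct} levels was shown for other
quantum systems in Refs.~\cite{Kac}.}
First, $\chi(t)\to0$ at each fixed $t$. Thus the prompt wave, and
hence the interference with the SM amplitude, is given by the
continuum at all energies. Second, the delayed wave has a probability
which does not depend on the fine structure of the spectrum:
\begin{equation}\label{norm}
\int|\chi|^2dt\to\langle w\rangle\;.
\end{equation}
Third, its mean delay is
\begin{equation}\label{tau_exact}
\tau\equiv\frac{\int_0^\infty t\,|\chi|^2dt}{\int|\chi|^2dt}
=\frac{2\pi}{\langle w\rangle}\sum_N\varphi^2(M_N)\,
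\big[1+\mathrm{o}(1)\big]\;.
\end{equation}
Here $M_N$ runs over the \emph{distinct} masses of the modes with
$g_n\neq0$. Each mass is counted once, whatever its degeneracy and
its coupling.

A detector accepts the events with $t<t_d$, where
$t_d\gg1/(E_2-E_1)$ is set by its size. Let
\begin{equation}\label{f}
f=\frac{1}{\langle w\rangle}\int_{-\infty}^{t_d}|\chi|^2dt
\end{equation}
be the accepted fraction of the delayed wave. The interference
between $\bar\psi$ and $\chi$ vanishes in the dense limit, so the
recorded probability is
$\langle|\bar\cT|^2\rangle+f\langle w\rangle$. Now let the interval
be narrow, so that $\Pi$ and $\cS_c$ are nearly constant on it.
Dividing by $4\gamma^2$, we find the quantity that replaces $|\cS|^2$
in the visible cross section, together with the delay:
\begin{align}
|\cS|^2_{\mathrm{vis}}&=\frac{|\cS_c|^2}{|1-\Pi\cS_c|^2}\,(1+fK)\;,
\qquad K=\frac{(\im\cS_c)^2}{\varepsilon\,|\cS_c|^2}\;,
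\label{main1}\\
\tau&=\frac{\pi\rho}{2\varepsilon}\,|1-\Pi\cS_c|^2 .
\label{main2}
\end{align}
Here $\rho$ is the mean number of distinct masses per unit energy.
The fraction $f$ is bounded on both sides (see Appendix~A):
\begin{align}
f&\geqslant 1-\frac{\tau}{t_d}-\mathrm{o}(1)\;,
\label{lower}\\
f&\leqslant\frac{8}{\langle w\rangle}
\Big\langle\frac{w\,|\Pi|^2}{\varepsilon}\,\Delta^2\Big\rangle
+\rO(t_d^{-2})\;,\qquad
\Delta=|\cS_0-\cS_c|_{\,s=(E+i/t_d)^2}\;.
\label{upper}
\end{align}
Equations \eqref{main1}--\eqref{upper} are the \emph{\textbf{central
result}} of this paper. They hold for any $\varepsilon$ and any
$\re\Pi$. Both bounds are expressed through the masses and couplings
of the undressed tower.

The continuum gives the correct cross section if and only if
$fK\ll1$. At small $|\Pi\cS_c|$, the two prescriptions of
Ref.~\cite{FGGLS} correspond to $f=1$ and $f=0$. We now determine $f$
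in three cases.

\subsection{RS model with a small curvature}
\label{subsec:RS}

The undressed sum is
$\cS_0=-J_2(\sigma)/[2\bar M_5^3\sqrt s\,J_1(\sigma)]$, with
$\sigma=\sqrt s/\kappa$~\cite{Kisselev}. For $\sigma\gg1$,
Eq.~\eqref{Dyson} becomes
\begin{equation}\label{RS_S}
\cS=-\frac{1}{2\bar M_5^3\sqrt s}\;
\frac{\tan A}{1+(b-i\varepsilon)\tan A}\;,\qquad
b=\frac{\re\Pi}{2\bar M_5^3\sqrt s}\;.
\end{equation}
At $b=0$ and small $\varepsilon$ it has the same resonances as
\eqref{BW}. However, $|\tan(A+i\varepsilon)|\geqslant\tanh\varepsilon$.
Hence \eqref{BW} violates the unitarity bound $|\cS|\leqslant1/\gamma$
at every energy with $\varepsilon>1.2$, that is, for
$\sqrt s\gtrsim3\bar M_5$. Expression \eqref{RS_S} always obeys it.

Since $\rho=1/(\pi\kappa)$, we get
\begin{equation}\label{RS_tau}
\tau=\frac{2}{\kappa w}
=\frac{(1+\varepsilon)^2+b^2}{2\kappa\varepsilon}\;.
\end{equation}
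This can be checked directly. By \eqref{RS_S}, $U$ is a fractional
linear function of $e^{2iA}$ with $|U|=1$, and it equals $\bar U$ at
$e^{2iA}=0$. The coefficient of $e^{2ikA}$ in its expansion therefore
has the modulus $w(1-w)^{(k-1)/2}$. This term is an echo delayed by
$2k/\kappa$. The echoes have the total probability $w$ and the mean
delay $2/(\kappa w)$, as required.

For $\kappa=100$ MeV, $\sqrt s=\bar M_5$ and $b=0$, we have
$c\tau\simeq24$ fm. Thus $f=1$, and the cross section exceeds the
continuum one by the factor $1+1/\varepsilon$.

\subsection{Cubic torus}
\label{subsec:cubic}

Here $M_N^2=N/R^2$. The degeneracy $r_d(N)$ of a level is the number
of representations of $N$ as a sum of $d$ squares. For
$4\leqslant d\leqslant8$ the sum over the modes can be performed (see
Appendix~B). With $x=sR^2$, uniformly on $I$,
\begin{equation}\label{cubic_S}
\cS_0=\re\cS_c+|\im\cS_c|
\Big[F_d(x)+\rO\Big(\frac{\ln x}{x}\Big)\Big].
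\end{equation}
For four ED's,
\begin{equation}\label{F4}
F_4(x)=\frac{8}{\pi^2}\sum_{j=1}^\infty\frac{c_j}{j^2}
\Big[\cot\frac{\pi x}{j}-\frac{j}{\pi x}\Big],
\end{equation}
where $c_j=-3$ if $j$ is divisible by 4, and $c_j=1$ otherwise. For
$5\leqslant d\leqslant8$,
\begin{equation}\label{Fd}
F_d(x)=\cot\pi x+\frac{1}{\sin\pi x}\sum_{0<\alpha<1}
G(\alpha)\,e^{i\pi(1-2\alpha)x}.
\end{equation}
The sum runs over the reduced fractions $\alpha=a/k$, and
\begin{equation}\label{Gauss}
G(a/k)=\Big(\frac1k\sum_{j=1}^k e^{2\pi iaj^2/k}\Big)^{d}.
\end{equation}
Both series converge absolutely at non-integer $x$. Inserted in
\eqref{Dyson}, they give the analogue of \eqref{RS_S} for several
ED's, with $F_d$ in the role of $-\tan A$.%
\footnote{The error stays uniformly small after the dressing, by the
second inequality in \eqref{A1}.}

For any $d\geqslant4$ every $N$ is a sum of $d$ squares, so that
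$\rho=2ER^2$. Equations \eqref{main2}, \eqref{eps} and \eqref{flat}
then give
\begin{equation}\label{cubic_tau}
\tau=\frac{\Gamma(d/2)}{\eta\,\pi^{d/2}M_D}
\Big(\frac{M_D}{E}\Big)^{d+1}
\Big(\frac{\MPl}{M_D}\Big)^{4/d}\,|1-\Pi\cS_c|^2 .
\end{equation}
For $d=3$ there is an additional factor $5/6$, the density of the
sums of three squares~\cite{squares}. The same argument applies to
any torus on which all $q^2$ are integer multiples of some
$R_0^{-2}$. There $\rho\leqslant2ER_0^2$.

A single mode has the width
\begin{equation}\label{single}
\Gamma_*=\eta E^3/\MPl^2\;.
\end{equation}
Its lifetime grows as $\MPl^2$, whereas $\tau$ grows only as
$\MPl^{4/d}$. For isolated levels the reason is the collective
decay~\cite{Dicke,CFPS}. The brane emits one coherent combination of
the degenerate modes, and this state has the width
$r_d(N)\Gamma_*$. At $|\Pi\cS_c|\ll1$, the value \eqref{cubic_tau} is
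indeed the inverse of the mean of these widths.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccc}
$d$ & 3 & 4 & 5 & 6 \\ \hline
$\varepsilon$ & 0.056 & 0.044 & 0.029 & 0.017 \\
$K$ & 9.7 & 6.3 & 4.4 & 3.2 \\
$c\tau$ & 7 m & 0.17 mm & 0.34 $\mu$m & 7 nm
\end{tabular}
\caption{The cubic torus at $E=5$ TeV and $M_D=\Lambda=10$ TeV. The
factor $|1-\Pi\cS_c|^2$ is left out of $\tau$. It equals 1.1 for
$d=4$ and $\re\Pi=0$. A single mode has $c/\Gamma_*\simeq10^{11}$ m.}
\label{tab}
\end{table}

Some values are listed in Table~\ref{tab}. For $d\geqslant4$ and
$ct_d=1$ m, the bound \eqref{lower} gives $f>0.999$. The pure gravity
term of the cross section is then $1+K\simeq4$--$7$ times larger than
the continuum one. For the same $M_D$ and $d=4,5,6$, the decay length
remains below 1 m down to $E\simeq1$ TeV.

A graviton emitted together with a jet or a photon is also created
and absorbed by $T^{\mu\nu}$. Its propagation is described by the
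same $\cS(s)$, with $s$ its invariant mass squared, so it has the
same delay in its rest frame. On the cubic torus with
$d\geqslant4$, such TeV gravitons \emph{decay in the detector} rather
than appear as missing energy.

The degeneracy need not be exact. Suppose that the couplings are
fixed and each $m_n^2$ is shifted by at most $2E_1\delta m$. As is
shown in Appendix~C, the change $\delta\psi$ of the scattered wave
obeys
\begin{equation}\label{stability}
\Big(\int_{-\infty}^{t_d}|\delta\psi|^2dt\Big)^{1/2}
\leqslant6\,\delta m\,t_d+\rO(t_d^{-5/2})\;.
\end{equation}
Taking $t_d$ equal to several $\tau$, we see that the fast decays
survive if $\delta m\,\tau\ll\sqrt w$.

\subsection{Generic torus}
\label{subsec:generic}

Now let $d\geqslant3$, and choose the shape of the torus at random at
fixed volume. We use the $SL(d,\mathbb R)$-invariant probability
measure on lattices, and denote the mean by $\mathbb E$. In
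Appendix~C we derive from \eqref{upper} that, for a narrow interval,
\begin{equation}\label{generic}
\mathbb E\,f\leqslant4C_d\,\frac{|\Pi|^2}{\gamma^2}\,\Gamma_*t_d
+\rO(t_d^{-2})\;,\qquad
C_d=\frac{2\,\zeta(d/2)^2}{\zeta(d)}<12\;.
\end{equation}
No limit in $R$ is needed here. For the parameters of
Table~\ref{tab} and $ct_d=1$ m, the leading term is less than
$5\cdot10^{-10}\,|\Pi|^2/\gamma^2$. By Markov's inequality, the
shapes for which $f$ exceeds the bound by a factor $L$ have a measure
less than $1/L$.

Thus the continuum amplitude is accurate on a generic torus, although
the widths are far below the mass splitting. A generic torus and a
cubic one of equal volume have the same $\Gamma_*$ and the same mean
density of modes, but their visible cross sections differ by the
factor $1+K$. No criterion based on those two quantities alone can
decide whether the continuum may be used.

\section{Conclusions and discussions}

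We have studied $s$-channel graviton exchange for an arbitrary dense
KK tower, with the mixing through SM loops taken into account. The
continuous mass distribution always gives the prompt part of the
amplitude. The discreteness shows up as a delayed wave, whose
probability \eqref{w} is universal. Its mean delay \eqref{main2}
depends on the fine structure of the spectrum only through the
density of distinct masses. The visible cross section is given by
\eqref{main1}, with the bounds \eqref{lower} and \eqref{upper}.

For one warped ED, formula \eqref{BW} is replaced by the unitary
expression \eqref{RS_S}. Equations \eqref{cubic_S}--\eqref{Fd} extend
it to cubic tori. For a generic torus with $d\geqslant3$, the
prescription of Ref.~\cite{FGGLS} is now justified by the bound
\eqref{generic}. For the cubic torus with $d\geqslant4$, which is the
usual reference model~\cite{GRW,HLZ}, this prescription fails at TeV
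energies. Limits obtained from missing energy do not apply to that
model as they stand, while dilepton and diphoton signals are
enhanced. We have not attempted to derive new collider limits.

The range of validity should be kept in mind. Our formulas hold for
all $\varepsilon$ within the approximation \eqref{Dyson}, but for
$\varepsilon\gtrsim1$ the omitted gravitational loops can be
important. The sufficient condition for the fast decays is
restrictive: in Table~\ref{tab}, $1/(E\tau)$ is $2\cdot10^{-16}$ for
$d=4$ and $6\cdot10^{-12}$ for $d=6$. The cubic shape itself needs no
tuning to be a stationary point of an invariant potential for the
shape moduli, since it is fixed by a discrete symmetry. Whether it is
a minimum, and whether the stabilizing fields and the brane tension
preserve the degeneracy well enough, depends on the model. Once the
spectrum of such a model is known,
Eqs.~\eqref{main1}--\eqref{upper} can be applied to it.

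\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\section*{Appendix A}

Let $C_y$ be the path $E_1\to E_1+iy\to E_2+iy\to E_2$. Choose $y_0>0$
so small that $\varphi$, $\Pi$ and $\cS_c$ are analytic, and
$\im\Pi<0$, in the closed rectangle under $C_{y_0}$. In this
rectangle $\im\cS_0\leqslant0$. Taking the imaginary parts of
$1/\cS_0-\Pi$ and $1/\Pi-\cS_0$, we get
\begin{equation}\label{A1}
|\cS|\leqslant\frac{1}{|\im\Pi|}\;,\qquad
|1-\Pi\cS_0|\geqslant\frac{|\im\Pi|}{|\Pi|}\;.
\end{equation}
The same is true for the continuum. So $\cT$ and $\bar\cT$ are
analytic in the rectangle and bounded independently of the spectrum.
The constants in the estimates below depend only on $\varphi$, $\Pi$
and $\cS_c$.

\medskip\noindent\emph{The prompt wave.} Deform the integral for
$\chi$ from $I$ to $C_{y_0}$. By \eqref{dense},
$\cT-\bar\cT\to0$ on this path, except at its ends. Dominated
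convergence gives $\chi(t)\to0$ at fixed $t$. In the same way,
$\langle\cT\rangle\to\langle\bar\cT\rangle$. On the vertical sides
$|\varphi|=\rO(u^2)$, where $u=\im E$, while $|e^{-iEt}|=e^{ut}$.
Therefore
\begin{equation}\label{A2}
|\chi(t)|=\rO\big((1+|t|)^{-3}\big)\qquad\mbox{for } t<0\;.
\end{equation}

\medskip\noindent\emph{The probability.} Both $\sup|\chi|$ and
$\int|\chi|^2dt$ are bounded. Split $\int|\bar\psi\chi|\,dt$ into the
regions $|t|<t_0$ and $|t|>t_0$. The first part tends to zero. The
second is small for large $t_0$ by the Cauchy-Schwarz inequality,
since $\bar\psi$ is a fixed square integrable function. Hence the
interference of $\bar\psi$ and $\chi$ vanishes, uniformly in $t_d$.
The condition $|U|=1$ means that $|\cT|^2=-2\,\im\cT$. By Plancherel's
theorem,
\begin{equation}\label{A3}
\int|\psi|^2dt=-2\,\im\langle\cT\rangle\to
-2\,\im\langle\bar\cT\rangle
=\langle|\bar\cT|^2\rangle+\langle w\rangle\;.
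\end{equation}
Subtracting $\int|\bar\psi|^2dt=\langle|\bar\cT|^2\rangle$, we obtain
\eqref{norm} and \eqref{main1}.

\medskip\noindent\emph{The mean delay.} Write $U=e^{i\theta(E)}$. The
function $\cS_0$ decreases between its poles, so it has exactly one
zero between neighbouring distinct masses. At such a zero $1/\cS_0$
jumps from $+\infty$ to $-\infty$. A continuous phase is thus
\begin{equation}\label{A4}
\theta=2\pi n_0(E)-2\arg(1/\cS_0-\Pi)\;,\qquad 0<\arg<\pi\;,
\end{equation}
where $n_0(E)$ counts the zeros below $E$. Let $n(E)$ count the
distinct masses. The difference $n_0-n$ takes at most two adjacent
values. So $\theta-2\pi n$ stays within $2\pi$ of a constant, and
integration by parts gives
\begin{equation}\label{A5}
\Big|\langle\theta'\rangle-2\pi\sum_N\varphi^2(M_N)\Big|
\leqslant2\pi\int_I\big|(\varphi^2)'\big|\,dE=\rO(1)\;.
\end{equation}
Multiplication by $t$ corresponds to $-i\,d/dE$, and $\varphi$ is real
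and vanishes at the ends. Hence
$\int t\,|\widehat U|^2dt=\langle\theta'\rangle$. Now
$\widehat U=v-i\chi$, where $v$ is the transform of $\bar U$. Both $v$
and $tv$ are fixed square integrable functions, so the terms
containing $v$ contribute $\rO(1)$. By \eqref{A2}, so does the region
$t<0$. We arrive at
\begin{equation}\label{A6}
\int_0^\infty t\,|\chi|^2dt=2\pi\sum_N\varphi^2(M_N)+\rO(1)\;.
\end{equation}
The sum grows without bound in the dense limit, because the limiting
spectral density is positive on $I$. Together with \eqref{norm}, this
proves \eqref{tau_exact}. The bound \eqref{lower} follows from
$\int_{t_d}^\infty|\chi|^2dt\leqslant
t_d^{-1}\int_0^\infty t|\chi|^2dt$.

\medskip\noindent\emph{The upper bound.} Let $F$ be analytic and
bounded in the rectangle, and put $y=1/t_d<y_0$. Deform the integral
for $\widehat F$ to $C_y$. The horizontal side gives $e^{yt}$ times
the Fourier transform of $(\varphi F)(E+iy)$. Each vertical side gives
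$\rO(\int_0^yu^2e^{ut}du)$. The $L^2$ norm of $e^{ut}$ on $t<t_d$ is
at most $e/\sqrt{2u}$. Therefore
\begin{equation}\label{A7}
\Big(\int_{-\infty}^{t_d}|\widehat F|^2dt\Big)^{1/2}\leqslant
e\,\Big(\int_I\big|(\varphi F)(E+iy)\big|^2dE\Big)^{1/2}
+\rO(y^{5/2})\;.
\end{equation}
We apply this to
\begin{equation}\label{A8}
F=\cT-\bar\cT=
\frac{2\gamma\,(\cS_0-\cS_c)}{(1-\Pi\cS_0)(1-\Pi\cS_c)}\;.
\end{equation}
From \eqref{A1} and \eqref{w},
\begin{equation}\label{A9}
|F(E+iy)|^2\leqslant\frac{w\,|\Pi|^2}{\varepsilon}\,\Delta^2\,
\big[1+\rO(y)\big]\;,
\end{equation}
with $w$, $\Pi$ and $\varepsilon$ taken at the real energy $E$. Also
$|\varphi(E+iy)|^2=\varphi^2(E)+\rO(y^2)$, and $F$ is bounded.
Squaring \eqref{A7}, we obtain \eqref{upper} for large $t_d$. In fact
the factor 8 can be replaced by any number greater than $e^2$.

\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

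\section*{Appendix B}

Put $X=\Lambda^2R^2$ and
$\bar r(u)=\pi^{d/2}u^{d/2-1}/\Gamma(d/2)$. Then
\begin{equation}\label{B1}
\cS_0=\frac{R^2}{\MPl^2}\sum_{0<N<X}\frac{r_d(N)}{x-N}\;,\qquad
\cS_c=\frac{R^2}{\MPl^2}\int_0^X\frac{\bar r(u)\,du}{x-u+i0}\;.
\end{equation}
The theorems of Jacobi ($d=4$) and of Hardy and Mordell
($5\leqslant d\leqslant8$) state that $r_d(N)=\bar r(N)\,\fS(N)$
exactly for $N\geqslant1$~\cite{squares}, where
\begin{align}
\fS(N)&=\frac{8}{\pi^2}\sum_{j|N}\frac{c_j}{j} && (d=4)\;,
\label{B2}\\
\fS(N)&=1+\sum_{0<\alpha<1}G(\alpha)\,e^{-2\pi i\alpha N}
&& (5\leqslant d\leqslant8)\;.
\label{B3}
\end{align}
The first line is the formula $r_4(N)=8\sum k$, summed over the
divisors $k=N/j$ of $N$ that are not multiples of 4. We use the same
expressions for all integers $N$, except that $\fS(0)=0$ for $d=4$.

The partial sums of $\fS-1$ over $0\leqslant\pm N\leqslant Y$ are
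$\rO(\ln Y)$. For $d=4$ this follows from
$\sum_jc_j/j^2=\pi^2/8$, since
\begin{equation}\label{B4}
\sum_{N=1}^Y\fS(N)=\frac{8}{\pi^2}\sum_{j\leqslant Y}
\frac{c_j}{j}\Big\lfloor\frac Yj\Big\rfloor=Y+\rO(\ln Y)\;.
\end{equation}
For $d\geqslant5$ we use the Gauss sum bound
$|G(a/k)|\leqslant(2/k)^{d/2}$. The partial sums are at most
$\sum_\alpha|G(\alpha)|/\sin\pi\alpha
=\rO(\sum_kk^{1-d/2}\ln k)$, which is finite.

Define, with symmetric summation at infinity,
\begin{equation}\label{B5}
F_d(x)=\frac1\pi\sum_{N=-\infty}^\infty\frac{\fS(N)}{x-N}\;.
\end{equation}
For $d=4$, put $N=jl$ and sum over $l\neq0$. The terms paired as
$\pm l$ converge absolutely, and the partial fraction expansion of the
cotangent gives \eqref{F4}. For $d\geqslant5$, formula \eqref{Fd}
follows from
\begin{equation}\label{B6}
\sum_{N=-\infty}^\infty\frac{e^{-2\pi i\alpha N}}{x-N}
=\frac{\pi\,e^{i\pi(1-2\alpha)x}}{\sin\pi x}\;,\qquad0<\alpha<1\;.
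\end{equation}
The order of summation may be changed, because the symmetric partial
sums in \eqref{B6} are bounded uniformly in $\alpha$, and
$\sum_\alpha|G(\alpha)|<\infty$.

It remains to compare \eqref{B1} with \eqref{B5}. We have
\begin{equation}\label{B7}
\sum_{0<N<X}\frac{r_d(N)}{x-N}-\pi\bar r(x)F_d(x)
=\sum_{N=-\infty}^\infty\fS(N)\,h(N)\;,
\end{equation}
where
\begin{equation}\label{B8}
h(u)=\frac{\bar r(u)\,\mathbf 1_{0<u<X}-\bar r(x)}{x-u}\;.
\end{equation}
This function has no pole at $u=x$. It is $\bar r(x)/x$ times a
function of $u/x$ that has bounded variation, uniformly on $I$, and
whose derivative falls as the inverse square at infinity. Summation by
parts thus lets us replace $\fS$ by 1, and then the sum by an
integral, with the total error $\rO(\bar r(x)\ln x/x)$. The principal
value of $\int du/(x-u)$ over the real line is zero. So
$\int h\,du$ is the principal value of the integral in \eqref{B1}.
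Finally, $\pi\bar r(x)R^2/\MPl^2=|\im\cS_c|$, and we come to
\eqref{cubic_S}.

\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}

\section*{Appendix C}

\noindent\emph{Random tori.} Let $p(q)$ be a real bounded measurable
function of compact support, and let $Z=\sum_{q\neq0}p(q)$ be its sum
over a random lattice with cell volume $R^{-d}$, $d\geqslant3$. The
formulas of Siegel and Rogers~\cite{SR} read
\begin{equation}\label{C1}
\mathbb EZ=R^d\!\int p\,d^dq\;,\qquad
\mathbb EZ^2-(\mathbb EZ)^2=R^d\sum_{k,l}\int p(kq)\,p(lq)\,d^dq\;.
\end{equation}
The sum is over coprime integers $k\neq0$ and $l>0$. By the
Cauchy-Schwarz inequality, each integral is at most
$|kl|^{-d/2}\int p^2d^dq$, and $\sum_{k,l}|kl|^{-d/2}=C_d$.

Apply this to the real and imaginary parts of $1/[\MPl^2(s-q^2)]$,
restricted to $|q|<\Lambda$. Using \eqref{flat} and \eqref{Sc}, we
find $\mathbb E\,\cS_0=\cS_c$ and
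\begin{equation}\label{C2}
\mathbb E\,|\cS_0-\cS_c|^2\leqslant\frac{C_dR^d}{\MPl^4}
\int\limits_{|q|<\Lambda}\!\frac{d^dq}{|s-q^2|^2}
=\frac{C_d\,|\im\cS_c|}{\MPl^2\,\im s}\;.
\end{equation}
At $s=(E+i/t_d)^2$ we have $\im s=2E/t_d$. Since
$\Gamma_*=\gamma/(E\MPl^2)$,
\begin{equation}\label{C3}
\mathbb E\,\Delta^2\leqslant
\frac{C_d\,\varepsilon}{2\gamma^2}\,\Gamma_*t_d\,
\big[1+\rO(t_d^{-1})\big]\;.
\end{equation}
Substitution in \eqref{upper} gives \eqref{generic}. The last factor
in \eqref{C3} is absorbed by the margin between $e^2$ and 8.

\medskip\noindent\emph{Shifted masses.} Let primes refer to the shifted
tower, and again take $s=(E+i/t_d)^2$. Note that
$\sum_ng_n^2/|s-m_n^2|^2=|\im\cS_0|/\im s$. The Cauchy-Schwarz
inequality gives
\begin{equation}\label{C4}
|\cS_0-\cS_0'|\leqslant
\sum_n\frac{2E_1\delta m\;g_n^2}{|s-m_n^2|\,|s-m_n'^{\,2}|}
\leqslant\delta m\,t_d\,\big|\im\cS_0\;\im\cS_0'\big|^{1/2}.
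\end{equation}
From \eqref{Dyson} and \eqref{A1},
\begin{equation}\label{C5}
\frac{|\im\cS_0|}{|1-\Pi\cS_0|^2}=|\cS|^2\,\im\frac{1}{\cS_0}
\leqslant|\im\cS|\leqslant\frac{1}{|\im\Pi|}\;,
\end{equation}
and similarly for the shifted tower. Inserting both estimates in the
analogue of \eqref{A8}, we get
$|\cT-\cT'|\leqslant2\,\delta m\,t_d\,[1+\rO(t_d^{-1})]$. Since
$2e<6$, the inequality \eqref{stability} follows from \eqref{A7}.

\end{document}
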